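\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\loc}{{\rm loc}}
\newcommand{\dv}{{\rm div\,}}
\numberwithin{equation}{section}

\begin{document}

\title[Particle systems with critical interactions]{A short proof of well-posedness of particle systems with critical singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Kinzebulatov's theorem on finite particle systems with form-bounded or repulsing-attracting interactions. It covers the strong Markov family of solutions, uniqueness of the semigroup, conditional uniqueness, strong existence and the heat kernel bound. Nash's entropy argument replaces De Giorgi's iterations, and the variation of constants formula replaces compactness on the Wiener space. All classes of kernels are treated at once, and the admissible strength of general interactions increases from $4(\frac{N}{N-1})^2$ to $16$.
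\end{abstract}

\maketitle

\section{Introduction}

We study the system of $N\geq 2$ particles in $\mathbb R^d$, $d\geq 3$,
\begin{equation}
\label{syst}
dX_i=-\frac1N\sum_{j\neq i}K_{ij}(X_i-X_j)dt+\sqrt2\,dB_i,\qquad X_i(0)=x_i,
\end{equation}
driven by independent Brownian motions $B_i$. The initial configuration is arbitrary and the kernels $K_{ij}$ are locally unbounded. The model example is the attracting kernel
\begin{equation}
\label{hardy}
K(y)=\sqrt\kappa\,\frac{d-2}{2}\,\frac{y}{|y|^2}.
\end{equation}
Its strength $\kappa$ has to be restricted: for $\kappa\geq 16(\frac{d}{d-2})^2$ the particles collapse and there is no global solution, see \cite{KiV}. For general kernels the strength is measured as follows.

\begin{definition}
A Borel function or vector field $K$ is \textit{form-bounded}, $K\in\mathbf F_\kappa$, if for some $c$
$$
\|K\varphi\|_2^2\leq\kappa\|\nabla\varphi\|_2^2+c\|\varphi\|_2^2\qquad\forall\,\varphi\in C_c^\infty.
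$$
We put $\mathbf F:=\cup_\kappa\mathbf F_\kappa$. We call $K$ \textit{multiplicatively form-bounded}, $K\in\mathbf{MF}$, if for some $c$
\begin{equation}
\label{MF}
\langle|K|\varphi^2\rangle\leq c\|\nabla\varphi\|_2\|\varphi\|_2+c\|\varphi\|_2^2\qquad\forall\,\varphi\in C_c^\infty.
\end{equation}
Here $\langle\cdot\rangle$ is the Lebesgue integral over the whole space.
\end{definition}

Our working hypothesis is one-sided.

\begin{definition}
Let $\theta>0$. A vector field $K$ belongs to $\mathbf H_\theta$ if, for some $c$, it satisfies \eqref{MF} and
\begin{equation}
\label{H}
-\langle K\cdot\nabla\varphi^2\rangle\leq\theta\|\nabla\varphi\|_2^2+c\|\varphi\|_2^2\qquad\forall\,\varphi\in C_c^\infty.
\end{equation}
\end{definition}

\begin{example}
\label{ex}
1.~$\mathbf F_\kappa\subset\mathbf H_{2\sqrt\kappa}$. Indeed, $\langle|K|\varphi^2\rangle\leq\|K\varphi\|_2\|\varphi\|_2$ and $|\langle K\cdot\nabla\varphi^2\rangle|\leq\kappa^{-1/2}\|K\varphi\|_2^2+\kappa^{1/2}\|\nabla\varphi\|_2^2$. By Hardy's inequality, the kernel \eqref{hardy} is in $\mathbf F_\kappa$.

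2.~(Repulsing-attracting kernels.) If $K\in\mathbf{MF}$, $\dv K\in L^1_\loc$ and $(\dv K)_+^{1/2}\in\mathbf F_{\kappa_+}$, then integration by parts gives $K\in\mathbf H_{\kappa_+}$.

3.~$\mathbf H_{\theta_1}+\mathbf H_{\theta_2}\subset\mathbf H_{\theta_1+\theta_2}$.
\end{example}

Here is the result in brief. The full statements are Theorems \ref{thm_part} and \ref{thm_heat}.

\begin{theoremA}
{\rm(\textit{i})} Let $K_{ij}\in\mathbf F_\kappa$ with $\kappa<16$ or, more generally, $K_{ij}\in\mathbf H_{2\theta}$ with $\theta<4$. Then \eqref{syst} has a strong Markov family of martingale solutions. If $K_{ij}\in L^2_\loc$, its semigroup is the only one obtainable by regularizing the Kolmogorov backward equation without increasing the bounds on the kernels.

{\rm(\textit{ii})} If $K_{ij}\in\mathbf F_\kappa$ with $\kappa<\frac{2}{N(N-1)d^2}$, then these solutions are strong, and they are unique among solutions satisfying Krylov-type bounds.

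{\rm(\textit{iii})} For the kernel \eqref{hardy} with $\kappa<16$, the heat kernel of \eqref{syst} obeys the upper bound \eqref{heat}.
\end{theoremA}

This is the main theorem of Kinzebulatov \cite{Ki}, under somewhat weaker hypotheses (Remark \ref{compare}). The purpose of the present paper is to give it a simpler proof.

\subsection{About the proofs}

The argument of \cite{Ki} goes through two Caccioppoli inequalities in $L^p$, each obtained by an iteration, then two De Giorgi iterations, an oscillation lemma and a weighted embedding theorem. It takes the $L^p$ semigroup theory, conditional uniqueness and strong existence from other papers. We use only textbook facts and the following four observations.

\smallskip

1) The left-hand side of \eqref{H} depends only on the distribution $\dv K$. It can therefore be estimated in the relative coordinate of a pair of particles, which gains a factor $\frac12$ for every kernel (Lemma \ref{lem}). No case distinctions are needed afterwards.

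\smallskip

2) Condition $\theta<4$ says that the entropy of the law of the process grows at least as fast as a multiple of its Fisher information, up to a constant. For the drift $b$ of the system and $A=\sup_t t^{-1/2}\,\mathbf E\int_0^t|b(X_s)|ds$, this gives
$$
A\leq C\sqrt{\log(2+A)}.
$$
Tightness and moment bounds follow, for every initial point. The moment bounds and reversibility then give the heat kernel bound, without differentiating any weight.

\smallskip

3) For the logarithm of a solution, truncated at height $L$, the drift contributes only $O(L)$ to the energy, whereas an oscillation of size $L$ requires energy of order $L^2$. Chebyshev's inequality turns this into an overlap of the laws started at nearby points. H\"older continuity and the Feller property follow.

\smallskip

4) One energy estimate for the derivative of the flow shows that \textit{every} weak solution obeying Krylov-type bounds is the limit in probability of one fixed sequence of strong solutions. This proves strong existence and both kinds of uniqueness together.

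\subsection{Earlier work}

(i) For general SDEs with drift in $\mathbf F_\delta$, $\delta<4$, weak existence is due to Kinzebulatov and Sem\"enov \cite{KiS2}. After \cite{Ki}, a Feller semigroup was constructed in \cite{KiS3}, and \cite{KiV} added distributional drifts, which we do not treat. These papers all use De Giorgi's method. The $L^p$ energy inequality and the construction of the $L^p$ semigroup by approximation go back to Kovalenko and Sem\"enov \cite{KS}.

\smallskip

(ii) The scheme of Sections \ref{mom_sect} and \ref{hold_sect} (entropy, moment, $G$-function, overlap) is Nash's \cite{N}. The closest work to these sections is that of Sem\"enov \cite{S}, see also \cite[Sect.\,3]{KiS1}. It contains the integral bound on the heat kernel and bounds on Nash's entropy, moment and $G$-function for $\mathbf F_\delta$, $\delta<4$, and it introduced the class $\mathbf{MF}$. We claim no novelty for estimates of this type. Our contribution is their short derivation from \eqref{MF}, \eqref{H} alone, and the remark that they suffice to construct the process. Fisher information was used to control singular interactions in \cite{FHM}. Lemma \ref{lem} extends the pair-by-pair proof of the many-particle Hardy inequality of \cite{HHLT}, as presented in \cite{BKM}.

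\smallskip

(iii) Conditional weak uniqueness and strong existence for form-bounded drifts are due to Kinzebulatov and Madou \cite{KiM1,KiM2}; the latter paper follows R\"ockner and Zhao \cite{RZ}. Energy estimates for moments of the derivative of the flow come from \cite{BFGM}, see also \cite{KiSS,Kr}. Luo and Zhao \cite{LZ} recently used them to simplify the construction of strong solutions and to extend it to multiplicative noise. They combine higher tensor moments with Malliavin derivative bounds, compactness on the Wiener space and a separate proof of uniqueness in law. For additive noise we need only second moments and the classical Alekseev--Gr\"obner formula.

\smallskip

(iv) The heat kernel bound was proved in \cite{Ki} by the desingularization method of \cite{KiSSz}. We keep its last step, the Coulhon--Raynaud extrapolation. Sharper bounds, with a Gaussian factor, were obtained in \cite{BK,BKM} by weighted Moser iterations; we do not reprove them.

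\subsection{Notations}

We write $\|\cdot\|_{p\to q}$ for the $L^p\to L^q$ operator norm, $p'=\frac{p}{p-1}$, and $B_R$ for the ball of radius $R$ about the origin. $C_\infty$ is the closure of $C_c^\infty$ in the $\sup$-norm. A vector field is \textit{regular} if it is smooth and bounded together with all its derivatives.

\section{Particle systems}

Put $n:=Nd$ and define $b=(b^1,\dots,b^N):\mathbb R^n\to\mathbb R^n$ by
\begin{equation}
\label{b}
b^i(x):=\frac1N\sum_{j\neq i}K_{ij}(x_i-x_j).
\end{equation}
Then \eqref{syst} becomes
\begin{equation}
\label{sde}
X_t=x-\int_0^tb(X_s)ds+\sqrt2B_t.
\end{equation}
A \textit{martingale solution} is a probability measure $\mathbb P_x$ on continuous paths $\omega$ with $\omega_0=x$ such that $\mathbb E_x\int_0^t|b(\omega_s)|ds<\infty$ for all $t$, and
$$
M^b_t:=\phi(\omega_t)-\phi(x)+\int_0^t(-\Delta\phi+b\cdot\nabla\phi)(\omega_s)ds
$$
is a martingale for each $\phi\in C_c^2$. For the particle system we also require $\mathbb E_x\int_0^t|K_{ij}(\omega^i_s-\omega^j_s)|ds<\infty$.

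\begin{theorem}
\label{thm_part}
Let $K_{ij}\in\mathbf H_{2\theta}$ with $\theta<4$, and let $\frac{4}{4-\theta}<p<\infty$.
\begin{enumerate}[label=(\roman*)]
\item There is a strong Markov family $\{\mathbb P_x\}_{x\in\mathbb R^n}$ of martingale solutions. The operators $P_tf(x):=\mathbb E_xf(\omega_t)$ form a strongly continuous semigroup on $C_\infty$.

\item Let $f\in C_c^\infty$, $\lambda>0$, $v(t):=P_tf$ and $u:=\int_0^\infty e^{-\lambda t}P_tf\,dt$. Then $u$ is bounded and H\"older continuous, and $\nabla u$, $\nabla v$ are locally square integrable. If $b\in L^2_\loc$ or $\dv b\in L^1_\loc$, then
$$
(\partial_t-\Delta+b\cdot\nabla)v=0,\qquad(\lambda-\Delta+b\cdot\nabla)u=f
$$
in the weak sense. In the second case $b\cdot\nabla u$ means $\dv(bu)-u\,\dv b$, and likewise for $v$. If $\theta<2$ and $\lambda$ is large, then $u\in W^{1,2}$.

\item $P_t$ extends to a strongly continuous quasi contraction Markov semigroup $e^{-t\Lambda_p}$ on $L^p$. It has an integral kernel $e^{-t\Lambda}(x,z)$ independent of $p$, and
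\begin{equation}
\label{pq}
\|P_t\|_{p\to q}\leq Ce^{Ct}\,t^{-\frac n2(\frac1p-\frac1q)},\qquad t>0,\quad p\leq q\leq\infty.
\end{equation}
Assume further that $b\in L^2_\loc$. If $\theta<2$, then $\Lambda_2=-\Delta+b\cdot\nabla$ on $C_c^\infty$. For any $\theta<4$, let $\tilde b_k\in\mathbf H_\theta$ be bounded smooth vector fields with a common constant $c$ such that $\tilde b_k\to b$ in $L^2_\loc$. Then the bounded solutions of
$$
(\partial_t-\Delta+\tilde b_k\cdot\nabla)\tilde v_k=0,\qquad\tilde v_k(0)=f\in C_c^\infty,
$$
converge to $P_tf$ in $L^p$, locally uniformly in $t\geq0$.

\item Assume that $b\in\mathbf F_\delta$ and $n<q<\delta^{-1/2}$. Then, for every $x$ and $T$,
\begin{equation}
\label{kr}
\mathbb E_x\int_0^Tg(\omega_s)|h(s,\omega_s)|ds\leq C\Bigl(\int_0^T\langle g^2|h(s)|^q\rangle ds\Bigr)^{\frac1q}\quad\text{for $g=1$ and $g=|b|$}
\end{equation}
and all $h\in C_c([0,T]\times\mathbb R^n)$. No other martingale solution on $[0,T]$ satisfies \eqref{kr}, with any constant $C$. Moreover, \eqref{sde} has a strong solution with law $\mathbb P_x$, and pathwise uniqueness holds among solutions satisfying \eqref{kr}.
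\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm_heat}
Let all $K_{ij}$ be given by \eqref{hardy} with $\kappa<16$, and put $\alpha:=\sqrt\kappa\,\frac{d-2}{2N}$. Then, for $0<t\leq T$, all $x$ and a.e.\,$z$,
\begin{equation}
\label{heat}
e^{-t\Lambda}(x,z)\leq C_T\,t^{-\frac n2}\varphi_t(z),\qquad\varphi_t(z):=\prod_{i<j}\Bigl(1+\frac{\sqrt t}{|z_i-z_j|}\Bigr)^{\alpha}.
\end{equation}
\end{theorem}

The next lemma converts hypotheses on the kernels, or on their approximations, into hypotheses on the drift.

\begin{lemma}
\label{lem}
If $K_{ij}\in\mathbf H_{2\theta}(\mathbb R^d)$, then $b\in\mathbf H_\theta(\mathbb R^n)$ and $|K_{ij}(x_i-x_j)|\in\mathbf{MF}(\mathbb R^n)$. If $K_{ij}\in\mathbf F_\kappa(\mathbb R^d)$, then $b\in\mathbf F_\delta(\mathbb R^n)$ with $\delta=\frac{N-1}{2N}\kappa$. The constants $c$ for $b$ depend only on $N$ and on those for $K_{ij}$.
\end{lemma}

\begin{remark}
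\label{compare}
Theorem A of \cite{Ki} is stated in detail as \cite[Theorems 1, 2]{Ki}. All their assertions follow from the above by Example \ref{ex}, Lemma \ref{lem} and the inequality $\frac12\leq\frac{N-1}{N}$.
\begin{enumerate}
\item[--] Theorem 1(\textit{i})--(\textit{iii}) there assumes $K_{ij}\in\mathbf F_\kappa$, $\kappa<4(\frac N{N-1})^2$. Take $\theta=\sqrt\kappa$. Our range of $p$ contains the one in \cite{Ki}.

\item[--] Theorem 2(\textit{i}),(\textit{ii}) concerns the kernels of Example \ref{ex}(2) with $\kappa_+<4\frac N{N-1}$. Take $\theta=\kappa_+/2$. The further conditions imposed there on $(\dv K_{ij})_-$ and on a power of $|K_{ij}|$ are not needed.

\item[--] Theorem 2(\textit{iii}) concerns small perturbations of \eqref{hardy} by kernels of these two types. Given $\kappa<16$ and $p>\frac4{4-\sqrt\kappa}$, take $\theta$ slightly larger than $\sqrt\kappa$.

\item[--] Theorem 1(\textit{iv}),(\textit{v}) assumes $Nd<q<\frac N{N-1}\kappa^{-1/2}$, which implies $n<q<\delta^{-1/2}$. The kernels there may carry a factor $\zeta(x_i)$, $|\zeta|\leq1$. The proof that $b\in\mathbf F_\delta$ uses only $|K_{ij}|$, so such systems are covered by Theorem \ref{thm_sde} below with $\theta=2\sqrt\delta$. We do not need $\zeta$ to have compact support.

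\item[--] Theorem 2(\textit{iv}) is \eqref{heat}, with an equivalent weight.
\end{enumerate}
\end{remark}

\section{SDEs with general drifts}

By Lemma \ref{lem}, Theorem \ref{thm_part} is a special case of the following result.

\begin{theorem}
\label{thm_sde}
Let $n\geq3$ and let $b$ be any vector field in $\mathbf H_\theta(\mathbb R^n)$, $\theta<4$. Then assertions (i)--(iii) of Theorem \ref{thm_part} hold for \eqref{sde}, and $\mathbb E_x\int_0^t|g(\omega_s)|ds<\infty$ for all $g\in\mathbf{MF}$ and all $t$. If $n\geq5$, then (iv) holds too.
\end{theorem}

\section{Regularity results}

In this section $b$ is regular, $X_t=X_t^x$ solves \eqref{sde}, $P_tf(x)=\mathbf Ef(X^x_t)$, and $\rho_t$ is the density of $X_t^x$. Fix $T\geq1$ and $p>\frac4{4-\theta}$, and put $r:=p'$, so that $\theta<4/r$. All constants are \textit{generic}: they depend only on $n$, $T$, the exponents, and the constants in the form inequalities for $b$ and $g$. In particular, they depend neither on $x$ nor on the smoothness of $b$.

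\begin{theorem}[Integral and moment bounds]
\label{thm_mom}
Let $b\in\mathbf H_\theta$, $\theta<4$. Then $\|P_t\|_{p\to p}\leq e^{ct/p}$ and \eqref{pq} hold for all $t>0$. For $0<t\leq T$,
\begin{gather}
\|\rho_t\|_r\leq Ct^{-\frac n{2p}},\qquad\int_{t/2}^t\bigl\langle(g^2+t^{-1})\rho_s^r\bigr\rangle ds\leq Ct^{-\frac{n(r-1)}2}\quad(g\in\mathbf F),\label{Lr}\\
\int_0^t\langle|g|\rho_s\rangle ds\leq C\sqrt t\quad(g\in\mathbf{MF}),\qquad\mathbf E|X_t-x|^m\leq C_mt^{\frac m2}\quad(m\geq1).\label{mom}
\end{gather}
\end{theorem}

Let $\Gamma(y):=(2\pi)^{-n/2}e^{-|y|^2/2}$.

\begin{theorem}[H\"older continuity]
\label{thm_hold}
Let $b\in\mathbf H_\theta$, $\theta<4$. There is a generic $\beta\in\,]0,1[$ such that, for all $f\in C_c^\infty$ and $t>0$,
\begin{gather}
|P_tf(x)-P_tf(y)|\leq C\|f\|_\infty\Bigl(\frac{|x-y|}{\sqrt{t\wedge1}}\Bigr)^\beta,\label{hold}\\
\int_0^t\langle|\nabla P_sf|^2\Gamma\rangle ds\leq C(1+t)\|f\|_\infty^2.\label{energy}
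\end{gather}
\end{theorem}

\begin{theorem}[Gradient bound for the flow]
\label{thm_flow}
Let $b\in\mathbf F_\delta$ and $5\leq q_1<\delta^{-1/2}$. For $f\in C_c^\infty$ put $J(t,x):=\bigl(\mathbf E|\nabla_x[f(X_t^x)]|^2\bigr)^{1/2}$. Then
$$
\int_0^T\langle g^2J(t)^{q_1}\rangle dt\leq C\|\nabla f\|_{q_1}^{q_1}\qquad(g\in\mathbf F).
$$
\end{theorem}

\section{Smooth approximation and scaling}
\label{approx_sect}

Testing \eqref{MF} with translates of one cutoff function gives
\begin{equation}
\label{unif}
\sup_x\int_{x+B_1}|b|\,dy\leq C.
\end{equation}
Hence the Friedrichs mollifications of $b\in\mathbf H_\theta$ are regular. The inequalities defining $\mathbf H_\theta$ and $\mathbf F_\delta$ are convex in $b$ and translation invariant, so mollification preserves them with the same constants. So does the rescaling $b\mapsto\ell\,b(x_0+\ell\,\cdot)$, $0<\ell\leq1$, which corresponds to $X_t\mapsto\ell^{-1}(X_{\ell^2t}-x_0)$.

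The inequalities defining $\mathbf F$ and $\mathbf{MF}$ extend to $\varphi\in W^{1,2}$ by Fatou's lemma. For bounded $b$, \eqref{H} extends by density.

For regular $b$, the density $\rho_t$ is smooth and solves $\partial_t\rho=\Delta\rho+\dv(b\rho)$. It satisfies two-sided Gaussian bounds, and its derivatives satisfy Gaussian upper bounds, with non-generic constants. We use these classical facts only to justify differentiation under the integral sign and integration by parts.

\section{Proof of Lemma \ref{lem}}

For $i\neq j$ replace $(x_i,x_j)$ by $y=x_i-x_j$ and $z=\frac12(x_i+x_j)$. Then $\nabla_{x_i}=\nabla_y+\frac12\nabla_z$, and $\nabla_y=D_{ij}:=\frac12(\nabla_{x_i}-\nabla_{x_j})$. Summing over ordered pairs,
\begin{equation}
\label{pairs}
\sum_{i\neq j}|D_{ij}\varphi|^2=\frac N2|\nabla\varphi|^2-\frac12\Bigl|\sum_i\nabla_{x_i}\varphi\Bigr|^2\leq\frac N2|\nabla\varphi|^2.
\end{equation}
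The integral of $K_{ij}(y)\cdot\nabla_z\varphi^2$ vanishes. So \eqref{H}, applied in the variable $y$, gives
$$
-\langle K_{ij}(x_i-x_j)\cdot\nabla_{x_i}\varphi^2\rangle=-\langle K_{ij}(y)\cdot\nabla_y\varphi^2\rangle\leq2\theta\|D_{ij}\varphi\|_2^2+c\|\varphi\|_2^2.
$$
Sum over $i\neq j$, divide by $N$ and use \eqref{pairs}. The result is \eqref{H} for $b$, with constant $\theta$.

Next, \eqref{MF} in $y$ and the Cauchy--Schwarz inequality in the other variables show that $|K_{ij}(x_i-x_j)|\in\mathbf{MF}$. Hence $b\in\mathbf{MF}$. Finally, $|b|^2\leq\frac{N-1}{N^2}\sum_{i\neq j}|K_{ij}(x_i-x_j)|^2$. Applying $K_{ij}\in\mathbf F_\kappa$ in $y$ and then \eqref{pairs}, we get $\delta=\frac{N-1}{2N}\kappa$. \qed

\section{Proof of Theorem \ref{thm_mom}}
\label{mom_sect}

Step 1 (the $L^r$ norm). Put $Y(t):=\langle\rho_t^r\rangle$. Integration by parts gives
$Y'=-(r-1)\bigl[\frac4r\|\nabla\rho^{r/2}\|_2^2+\langle b\cdot\nabla\rho^r\rangle\bigr]$. By \eqref{H},
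\begin{equation}
\label{Y}
Y'+(r-1)\Bigl(\frac4r-\theta\Bigr)\|\nabla\rho^{\frac r2}\|_2^2\leq(r-1)cY.
\end{equation}
Let $\sigma:=\frac2{n(r-1)}$. Sobolev's inequality, followed by Jensen's inequality for the probability measure $\rho\,dy$, yields
$$
C\|\nabla\rho^{\frac r2}\|_2^2\geq\langle\rho^{\frac{rn}{n-2}}\rangle^{\frac{n-2}n}\geq Y^{1+\sigma}.
$$
Thus $Z:=e^{-(r-1)ct}Y$ satisfies $(Z^{-\sigma})'\geq1/C$, and therefore
$$
\|\rho_t\|_r\leq Ce^{ct/p}\,t^{-\frac n{2p}},\qquad t>0.
$$
Integrating \eqref{Y} over $[t/2,t]$ and applying $g\in\mathbf F$ to $\varphi=\rho_s^{r/2}$ completes the proof of \eqref{Lr}.

The last display also bounds $\|P_t\|_{p\to\infty}$. Inequality \eqref{Y} holds equally for solutions of the forward equation with nonnegative initial data in $C_c^\infty$, so $\|P_t\|_{p\to p}\leq e^{ct/p}$ by duality. H\"older's inequality now gives \eqref{pq}.

\medskip

Step 2 (the entropy). The number
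$$
A:=\sup_{0<t\leq T}t^{-\frac12}\int_0^t\langle|b|\rho_s\rangle ds
$$
is finite because $b$ is bounded. By \eqref{sde}, $\mathbf E|X_t-x|\leq\ell:=(A+\sqrt{2n})\sqrt t$. The entropy $S(t):=-\langle\rho_t\log\rho_t\rangle$ satisfies
\begin{equation}
\label{S}
\frac n2\log t-C\leq S(t)\leq\frac n2\log t+n\log(A+\sqrt{2n})+C.
\end{equation}
The lower bound is Jensen's inequality $S\geq-\frac1{r-1}\log Y$ combined with Step 1. The upper bound is Jensen's inequality $S\leq-\langle\rho_t\log\pi\rangle$ for the probability density $\pi(y)=c_n\ell^{-n}e^{-|y-x|/\ell}$.

On the other hand, \eqref{H} with $\varphi=\sqrt\rho$ gives
$$
S'=4\|\nabla\sqrt\rho\|_2^2+\langle b\cdot\nabla\rho\rangle\geq(4-\theta)\|\nabla\sqrt\rho\|_2^2-c.
$$
Comparing with \eqref{S}, we get $\int_{t/2}^t\|\nabla\sqrt{\rho_s}\|_2^2ds\leq C\log(2+A)$. So, for $g\in\mathbf{MF}$,
$$
\int_{t/2}^t\langle|g|\rho_s\rangle ds\leq C\int_{t/2}^t\bigl(\|\nabla\sqrt{\rho_s}\|_2+1\bigr)ds\leq C\sqrt{t\log(2+A)}.
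$$
Summing over $t,t/2,t/4,\dots$ gives the same bound for the integral over $[0,t]$. For $g=b$ it reads $A\leq C\sqrt{\log(2+A)}$. Hence $A$ is bounded by a generic constant, and the first estimate in \eqref{mom} follows.

That estimate is uniform in $x$. Writing the $m$-th power of an integral as an integral over ordered times and using the Markov property (Khasminskii's argument), we get $\mathbf E\bigl(\int_0^t|b(X_s)|ds\bigr)^m\leq m!\,(C\sqrt t)^m$ for integer $m$. Together with \eqref{sde}, this gives the second estimate in \eqref{mom}. \qed

\section{Proof of Theorem \ref{thm_hold}}
\label{hold_sect}

Step 1 (the logarithm). Let $0\leq f\leq1$ be smooth with bounded derivatives. For $L\geq1$ put
$$
U(t):=e^{-L}+(1-e^{-L})P_tf,\qquad w:=-\log U\in[0,L],\qquad G(t):=\langle w(t)\Gamma\rangle.
$$
Then $\partial_tw=\Delta w-b\cdot\nabla w-|\nabla w|^2$. With $\varphi^2:=(w+4)\Gamma$ this gives
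$$
G'+\langle|\nabla w|^2\Gamma\rangle=\langle(w+4)(\Delta\Gamma+b\cdot\nabla\Gamma)\rangle-\langle b\cdot\nabla\varphi^2\rangle.
$$
By \eqref{unif}, the first term on the right is at most $CL$. To the second we apply \eqref{H}, noting that
$$
4|\nabla\varphi|^2=\frac{|\nabla w-(w+4)y|^2}{w+4}\,\Gamma\leq\frac12|\nabla w|^2\Gamma+2(L+4)|y|^2\Gamma.
$$
We obtain, with a generic $C_0\geq1$,
\begin{equation}
\label{G}
G(t)+\frac12\int_0^t\langle|\nabla w|^2\Gamma\rangle ds\leq G(0)+C_0Lt,\qquad t>0.
\end{equation}
For $L=1$ we have $|\nabla P_tf|\leq2|\nabla w|$. So \eqref{energy} follows from \eqref{G} after an affine normalization of $f$.

\medskip

Step 2 (overlap). We claim that there is a generic $\varepsilon\in\,]0,1[$ such that, for $f$ as in Step 1,
\begin{equation}
\label{lower}
\langle f\Gamma\rangle\geq\tfrac12\quad\Longrightarrow\quad P_1f(x)\geq\varepsilon\ \text{ for }|x|\leq1.
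\end{equation}
By convexity of $-\log$, $w(0)\leq L(1-f)$, so $G(0)\leq L/2$. Put $\tau:=\frac1{10C_0}$. By \eqref{G}, there is $s\in[0,\tau]$ such that
$$
G(s)\leq\tfrac35L,\qquad\langle|\nabla w(s)|^2\Gamma\rangle\leq2L/\tau.
$$
Let $E:=\{w(s)>\frac45L\}$. The Gaussian Poincar\'e inequality $\langle(w-G)^2\Gamma\rangle\leq\langle|\nabla w|^2\Gamma\rangle$ and Chebyshev's inequality give $\langle\mathbf 1_E\Gamma\rangle\leq50/(\tau L)$. By \eqref{mom} and \eqref{Lr}, for $|x|\leq1$,
$$
\mathbf P[X^x_{1-s}\in E]\leq\frac CR+C|E\cap B_R|^{\frac1p}\leq\frac CR+C_RL^{-\frac1p}.
$$
Choose $R$, and then $L\geq5$, so that the right-hand side is at most $\frac12$. Then
$$
e^{-L}+P_1f(x)\geq U(1,x)=\mathbf E\,U(s,X^x_{1-s})\geq\tfrac12e^{-\frac45L}.
$$
This is \eqref{lower} with $\varepsilon:=\frac12e^{-4L/5}-e^{-L}>0$.

One of $f$, $1-f$ satisfies the hypothesis of \eqref{lower}. Hence $|P_1f(x)-P_1f(y)|\leq1-\varepsilon$ for $|x|,|y|\leq1$ and all $f$ as in Step 1. This bounds the total variation distance between the laws of $X_1^x$ and $X_1^y$. After rescaling (Section \ref{approx_sect}), we conclude that for $|x-y|\leq\ell\leq1$ the laws of $X^x_{\ell^2}$ and $X^y_{\ell^2}$ have a coupling $(\xi,\eta)$ with
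$$
\mathbf P[\xi\neq\eta]\leq1-\varepsilon,\qquad\mathbf E|\xi-\eta|\leq C_1\ell.
$$
The second inequality holds for any coupling, by \eqref{mom}.

\medskip

Step 3. Let $f\in C_c^\infty$ and ${\rm osc}(t,\ell):=\sup_{|x-y|\leq\ell}|P_tf(x)-P_tf(y)|$. Put $M:=2\vee(2C_1/\varepsilon)$. Cutting the segment $[\xi,\eta]$ into pieces of length at most $M\ell$, we get
$$
|P_tf(\xi)-P_tf(\eta)|\leq\Bigl(\mathbf 1_{\xi\neq\eta}+\frac{|\xi-\eta|}{M\ell}\Bigr){\rm osc}(t,M\ell).
$$
Taking expectations yields ${\rm osc}(t+\ell^2,\ell)\leq(1-\frac\varepsilon2)\,{\rm osc}(t,M\ell)$.

Now let $\ell_j:=M^{-j}\sqrt{t\wedge1}$. Since $\sum_{j\geq1}\ell_j^2<t$, we can apply this inequality with $\ell=\ell_m,\dots,\ell_1$ in turn. We get ${\rm osc}(t,\ell_m)\leq2(1-\frac\varepsilon2)^m\|f\|_\infty$ for all $m\geq0$. This is \eqref{hold}, with $\beta$ defined by $M^{-\beta}=1-\frac\varepsilon2$. \qed

\section{Proof of Theorem \ref{thm_flow}}

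In this section subscripts denote coordinates in $\mathbb R^n$, repeated indices are summed, and $|\cdot|$ is the Euclidean norm of a tensor. Consider the symmetric matrix
$$
V_{ij}(t,x):=\mathbf E\,\partial_i[f(X^x_t)]\,\partial_j[f(X^x_t)].
$$
It is smooth, and it decays rapidly in $x$ together with its derivatives, because $b$ is regular and $f$ has compact support.

The derivative $\xi_t$ of $X^x_t$ in a direction $\xi$ solves $\dot\xi_t=-(\xi_t\cdot\nabla)b(X_t)$. Thus $(X_t,\xi_t)$ is a diffusion with generator $\Delta_x-b\cdot\nabla_x-\xi_i(\partial_ib_m)\partial_{\xi_m}$. Kolmogorov's backward equation for $\mathbf E(\xi_t\cdot\nabla f(X_t))^2=V_{ij}\xi_i\xi_j$ reads
$$
\partial_tV_{ij}=\Delta V_{ij}-b\cdot\nabla V_{ij}-(\partial_ib_m)V_{mj}-(\partial_jb_m)V_{im}.
$$
Put $a:=q_1/2$ and $W:=|V|^{\frac a2-1}V$. Multiply the equation by $|V|^{a-2}V_{ij}$ and integrate by parts:
$$
\frac1a\frac d{dt}\|W\|_2^2+\bigl\langle\nabla V_{ij}\cdot\nabla(|V|^{a-2}V_{ij})\bigr\rangle=-\frac1a\langle b\cdot\nabla|W|^2\rangle+2\langle b_m\partial_i(W_{mj}W_{ij})\rangle.
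$$
Where $V\neq0$, write $V=\varrho e$ with $|e|=1$. The second integrand on the left equals
$$
(a-1)\varrho^{a-2}|\nabla\varrho|^2+\varrho^a|\nabla e|^2\geq\frac{4(a-1)}{a^2}\Bigl(\frac{a^2}4\varrho^{a-2}|\nabla\varrho|^2+\varrho^a|\nabla e|^2\Bigr)=\frac{4(a-1)}{a^2}|\nabla W|^2.
$$
Where $V=0$, this integrand and $\nabla W$ both vanish.

By Plancherel's theorem, the vector $(\partial_iW_{ij})_j$ has $L^2$ norm at most $\|\nabla W\|_2$. So the right-hand side is at most
$$
\Bigl(\frac2a+4\Bigr)\bigl\||b||W|\bigr\|_2\|\nabla W\|_2\leq\Bigl(\frac2a+4\Bigr)\bigl(\sqrt\delta\,\|\nabla W\|_2+C\|W\|_2\bigr)\|\nabla W\|_2.
$$
Since $\sqrt\delta<\frac1{2a}$ and $a\geq\frac52$,
$$
\Bigl(\frac2a+4\Bigr)\sqrt\delta<\frac{2a+1}{a^2}\leq\frac{4(a-1)}{a^2}.
$$
The gradient terms are therefore absorbed, and Gronwall's lemma gives
$$
\int_0^T\|W\|^2_{W^{1,2}}dt\leq C\|W(0)\|_2^2=C\|\nabla f\|_{q_1}^{q_1}.
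$$
Finally, $J^{q_1}=({\rm tr\,}V)^a\leq C|W|^2$, and we apply $g\in\mathbf F$ to $\varphi=|W|$. \qed

\section{Proof of Theorem \ref{thm_sde}(\textit{i})--(\textit{iii})}
\label{constr_sect}

Let $b_k\to b$ be mollifications of $b$. Denote by $P^k_t$, $\mathbb P^k_x$, $\rho^k_t$ the corresponding semigroups, laws and densities. Theorems \ref{thm_mom} and \ref{thm_hold} apply to them uniformly in $k$.

\medskip

(\textit{i}) Step 1 (the process). For $f\in C_c^\infty$ and $t,h\leq T$, \eqref{mom} gives
\begin{equation}
\label{decay}
\|P^k_{t+h}f-P^k_tf\|_\infty\leq\|P_h^kf-f\|_\infty\leq C_f\sqrt h,\qquad|P^k_tf(x)|\leq C_f(1+|x|)^{-n}.
\end{equation}
By \eqref{decay}, \eqref{hold} and the Arzel\`a--Ascoli theorem, $\{P^k_\cdot f\}_k$ is relatively compact in $C([0,T],C_\infty)$. The $P_t^k$ are contractions and $C_\infty$ is separable. So we can pass to a subsequence along which $P^k_tf$ converges in $C_\infty$, locally uniformly in $t\geq0$, for all $f\in C_\infty$. The limit $P_t$ is a strongly continuous semigroup.

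By \eqref{mom} and the Markov property, $\mathbb E^k_x|\omega_{t+h}-\omega_t|^4\leq Ch^2$. Hence $\{\mathbb P^k_x\}_k$ is tight for each $x$, by Kolmogorov's criterion. For $f_1,\dots,f_m\in C_\infty$ and $t_1<\dots<t_m$,
$$
\mathbb E^k_x\,f_1(\omega_{t_1})\cdots f_m(\omega_{t_m})\to P_{t_1}\bigl(f_1P_{t_2-t_1}(f_2\cdots)\bigr)(x).
$$
Therefore $\mathbb P^k_x$ converges weakly, for every $x$, to the law $\mathbb P_x$ of a continuous Markov process with Feller semigroup $P_t$. Such a family is strong Markov.

By \eqref{Lr}, for $t>0$ the law of $\omega_t$ under $\mathbb P_x$ has a density $\rho_t$, and $\rho^k_t\to\rho_t$ weakly in $L^r$. For any Borel $g\geq0$, the functionals $\langle g\rho\rangle$ and $\langle g\rho^r\rangle$ of $\rho\geq0$ are weakly lower semicontinuous on $L^r$. By Fatou's lemma, \textit{\eqref{Lr} and \eqref{mom} hold for $\mathbb P_x$ as well.} In particular, $\mathbb E_x\int_0^t|g(\omega_s)|ds<\infty$ for $g\in\mathbf{MF}$.

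\smallskip

Step 2 (the martingale problem). Let $0\leq g\in\mathbf{MF}$, so that $\sqrt g\in\mathbf F$. Use \eqref{mom} on $[0,\tau]$. On $[\tau,T]$ use H\"older's inequality $\langle g\rho\rangle\leq\langle g\rangle^{1/p}\langle g\rho^r\rangle^{1/r}$ and \eqref{Lr}. Under $\mathbb P_x$ and under each $\mathbb P_x^k$ we get
\begin{equation}
\label{small}
\mathbb E\int_0^Tg(\omega_s)ds\leq C\sqrt\tau+C_\tau\|g\|_1^{1/p},\qquad0<\tau<T.
\end{equation}
Let $\phi\in C_c^2$ and $s<t\leq T$, and let $F$ be a bounded continuous function of the path up to time $s$. We have
$$
\mathbb E^k_x\bigl[(M^{b_k}_t-M^{b_k}_s)F\bigr]=0.
$$
Replace $M^{b_k}$ here by the bounded continuous functional $M^{b_l}$, let $k\to\infty$, and then replace $M^{b_l}$ by $M^b$. The two errors are controlled by \eqref{small} with $g=|b_k-b_l||\nabla\phi|$ and $g=|b-b_l||\nabla\phi|$. These functions lie in $\mathbf{MF}$ with a common constant and tend to $0$ in $L^1$ as $k,l\to\infty$. Letting $l\to\infty$ and then $\tau\downarrow0$, we get $\mathbb E_x[(M^b_t-M^b_s)F]=0$. So $\mathbb P_x$ is a martingale solution.

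\medskip

(\textit{ii}) Estimate \eqref{hold} passes to the limit. Integrating it against $e^{-\lambda t}$ shows that $u$ is H\"older continuous.

The functions $v_k:=P^k_tf$ converge to $v$ uniformly on $[0,T]\times\mathbb R^n$. By \eqref{energy}, $\nabla v_k\to\nabla v$ weakly in $L^2_\loc$, and $v$ satisfies \eqref{energy}. Moreover, either $b_k\to b$ in $L^2_\loc$, or $b_k\to b$ and $\dv b_k\to\dv b$ in $L^1_\loc$. In both cases the equation for $v_k$ passes to the limit in the sense of distributions. The Laplace transform, justified by \eqref{energy}, gives $u\in W^{1,2}_\loc$ and the equation for $u$.

By mollification, the equation for $u$ extends to bounded compactly supported test functions $\varphi\in W^{1,2}$. (If $b\notin L^2_\loc$, this limit is the meaning of the term $\langle bu\cdot\nabla\varphi\rangle$.)

If $\theta<2$ and $\lambda>c/2$, multiply the equation for $u_k:=\int_0^\infty e^{-\lambda t}v_kdt$ by $u_k$. By \eqref{H},
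$(\lambda-\frac c2)\|u_k\|_2^2+(1-\frac\theta2)\|\nabla u_k\|_2^2\leq\|f\|_2\|u_k\|_2$. Hence $u\in W^{1,2}$. If also $b\in\mathbf F$, all test functions in $W^{1,2}$ are then allowed, by density.

\medskip

(\textit{iii}) By \eqref{decay} and dominated convergence, $v_k\to v$ in $C([0,T],L^p)$. So $P_t$ inherits the operator bounds of Theorem \ref{thm_mom} and is strongly continuous on $L^p$. Its kernel is the density $\rho_t$ found in Step 1.

Let $b\in L^2_\loc$. For $f\in C_c^\infty$ the function $\Lambda f:=-\Delta f+b\cdot\nabla f$ is in $L^2$, and the martingale problem gives $f-P_tf=\int_0^tP_s\Lambda f\,ds$. Hence $\Lambda_2f=\Lambda f$ if $\theta<2$.

It remains to treat an arbitrary approximation $\tilde b_k$. Assume first that the $\tilde b_k$ are regular. The difference $h:=v_k-\tilde v_k$ solves
$$
(\partial_t-\Delta+\tilde b_k\cdot\nabla)h=(\tilde b_k-b_k)\cdot\nabla v_k,\qquad h(0)=0,
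$$
and $|h|\leq C_f(1+|x|)^{-n}$ for $t\leq T$, by \eqref{decay}. Because of this majorant, it suffices to show that for each $\eta>0$ the function $\chi:=(|h|-\eta)_+$ tends to $0$ in $C([0,T],L^p)$.

The function $\chi$ is bounded and supported in a ball $B_R$, uniformly in $k$. In particular, we may increase $p$ and assume $p\geq4$. Multiply the equation by $p\chi^{p-1}{\rm sgn\,}h$, integrate, and apply \eqref{H} to $\varphi=\chi^{p/2}$:
$$
\frac d{dt}\|\chi\|_p^p+\Bigl(\frac4{p'}-\theta\Bigr)\|\nabla\chi^{\frac p2}\|_2^2\leq c\|\chi\|_p^p+C\|\tilde b_k-b_k\|_{L^2(B_R)}\|\nabla v_k\|_{L^2(B_R)}.
$$
Gronwall's lemma and \eqref{energy} give $\sup_{t\leq T}\|\chi\|_p^p\leq C\|\tilde b_k-b_k\|_{L^2(B_R)}\to0$.

Finally, let $\tilde b_k$ be only bounded and smooth. Its martingale problem is well posed, so the case just proved, applied with $\tilde b_k$ in place of $b$, shows that a fine mollification of $\tilde b_k$ changes $\tilde v_k$ arbitrarily little in $C([0,T],L^p)$. This reduces the claim to the regular case. \qed

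\section{Proof of Theorem \ref{thm_sde}(\textit{iv})}

Step 1 (Krylov-type bounds). We have $b\in\mathbf H_{2\sqrt\delta}$ and $q>2>\frac4{4-2\sqrt\delta}$. So \eqref{Lr} holds for $\mathbb P_x$ with $p=q$ and $r=q'<2$. Let $0\leq g\in\mathbf F$. By H\"older's inequality,
$$
\int_0^T\langle g|h|\rho_s\rangle ds\leq\Bigl(\int_0^T\langle g^2|h|^q\rangle ds\Bigr)^{\frac1q}\Bigl(\int_0^T\langle g^{2-r}\rho_s^r\rangle ds\Bigr)^{\frac1r}.
$$
Since $g^{2-r}\leq t^{r/2}(g^2+t^{-1})$, estimate \eqref{Lr} gives
$$
\int_{t/2}^t\langle g^{2-r}\rho_s^r\rangle ds\leq Ct^{\frac r2(1-\frac nq)}.
$$
As $q>n$, these bounds are summable over $t=T,T/2,\dots$, and \eqref{kr} follows.

\medskip

Step 2 (comparison with regular equations). Let $(X,B)$ be \textit{any} weak solution of \eqref{sde} on $[0,T]$ that satisfies \eqref{kr}. Put $g:=1+|b|\in\mathbf F$, and let $\mu:=g^2ds\,dy$ on $[0,T]\times\mathbb R^n$. Adding the two bounds in \eqref{kr}, we have
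\begin{equation}
\label{kr2}
\mathbf E\int_0^Tg(X_s)|h(s,X_s)|ds\leq C\|h\|_{L^q(\mu)}.
\end{equation}
Both sides are defined by Radon measures, so \eqref{kr2} extends from $C_c$ to all Borel $h$.

Fix $q_1\in\,]q,\delta^{-1/2}[$ and define $m>2$ by $\frac1m+\frac1{q_1}=\frac1q$. In this section $b_k$ denotes a mollification of $b\mathbf 1_{|b|\leq k}$ that lies within $1/k$ of it in $L^m(B_k)$. The $b_k$ are regular and belong to $\mathbf F_\delta$ with a common constant. For $k\geq R$,
\begin{equation}
\label{close}
\Bigl\|\mathbf 1_{B_R}\frac{b-b_k}g\Bigr\|_{L^m(\mu)}\leq\bigl(T\langle g^2\mathbf 1_{B_R}\mathbf 1_{|b|>k}\rangle\bigr)^{\frac1m}+\frac{T^{1/m}}k\to0\quad\text{as }k\to\infty.
\end{equation}

Let $\Phi^k_{s,t}$ be the flow of \eqref{sde} with drift $b_k$, driven by the same $B$, and put $X^k_t:=\Phi^k_{0,t}(x)$. Subtracting $\sqrt2B$ turns this flow, path by path, into the $C^1$ flow of an ODE, and turns $X$ into an absolutely continuous curve. So for $f\in C_c^\infty$ the ordinary chain rule applies to $s\mapsto f(\Phi^k_{s,t}(X_s))$. It gives the Alekseev--Gr\"obner formula
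$$
f(X_t)-f(X^k_t)=\int_0^t(b_k-b)(X_s)\cdot\nabla(f\circ\Phi^k_{s,t})(X_s)\,ds.
$$
The map $\Phi^k_{s,t}$ is independent of $X_s$ and has the law of $\Phi^k_{0,t-s}$. Let $J_k$ be the function of Theorem \ref{thm_flow} for $b_k$. By \eqref{kr2} and H\"older's inequality,
\begin{align*}
\mathbf E\Bigl[|f(X_t)-f(X^k_t)|;\ \sup_{s\leq T}|X_s|<R\Bigr]&\leq\mathbf E\int_0^t\bigl(\mathbf 1_{B_R}|b-b_k|\bigr)(X_s)\,J_k(t-s,X_s)\,ds\\
&\leq C\Bigl\|\mathbf 1_{B_R}\frac{b-b_k}g\Bigr\|_{L^m(\mu)}\|J_k\|_{L^{q_1}(\mu)}.
\end{align*}
This tends to $0$ by \eqref{close} and Theorem \ref{thm_flow}, which applies since $q_1>n\geq5$. As $R$ and $f$ are arbitrary,
$$
X^k_t\to X_t\quad\text{in probability, for every }t\leq T.
$$

Each $X^k$ is a fixed nonanticipating function of $B$. Hence $X$ is adapted to the completed filtration of $B$. For the same reason, two solutions satisfying \eqref{kr} have the same law, and they coincide if they are driven by the same Brownian motion.

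By L\'evy's theorem, every martingale solution is a weak solution, with $\sqrt2B_t=\omega_t-x+\int_0^tb(\omega_s)ds$. So $\mathbb P_x$ is the only martingale solution satisfying \eqref{kr}. By Step 1, the conclusion above applies to $\mathbb P_x$ itself and expresses $\omega$ as a nonanticipating function of $B$. This is the required strong solution. \qed

\section{Proof of Theorem \ref{thm_heat}}

Put $\psi(x):=\prod_{i<j}|x_i-x_j|^{-\alpha}$ and $\Psi:=-\log\psi$, so that $b=\nabla\Psi$. Let $\Omega$ be the open set of configurations with distinct $x_i$; it has full measure.

The drifts of Section \ref{constr_sect} are $b_k=\nabla\Psi_k$, where $\Psi_k$ are mollifications of $\Psi$. So $P^k_t$ is symmetric with respect to $e^{-\Psi_k}dx$. Since $e^{-\Psi_k}\to\psi$ locally uniformly on $\Omega$,
$$
\langle g\,\psi\,P_sf\rangle=\langle f\,\psi\,P_sg\rangle,\qquad f,g\in C_c(\Omega).
$$
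Fix $0\leq f\in C_c(\Omega)$ and let $g\uparrow1/\psi$. We get $\|P_sf\|_1=\langle f\,\psi\,P_s(1/\psi)\rangle$.

For any $y,z\in\mathbb R^n$ we have $|y_i-y_j|\leq(|z_i-z_j|+\sqrt t\,)(1+2|y-z|/\sqrt t\,)$. Hence, for $s\leq t$, the moment bound \eqref{mom} gives
$$
\psi(z)P_s(1/\psi)(z)\leq\varphi_t(z)\,\mathbb E_z\Bigl(1+\frac{2|\omega_s-z|}{\sqrt t}\Bigr)^{\alpha N(N-1)/2}\leq C\varphi_t(z).
$$
Thus $\|P_sf\|_1\leq C\langle f\varphi_t\rangle$ for all $s\leq t$.

Let $Q:=\sup_{0<s\leq t}s^{n/2}\|P_sf\|_\infty$, which is finite. By \eqref{pq},
$$
\|P_sf\|_\infty\leq Cs^{-\frac n{2p}}\|P_{s/2}f\|_p\leq Cs^{-\frac n{2p}}\|P_{s/2}f\|_\infty^{1-\frac1p}\|P_{s/2}f\|_1^{\frac1p}.
$$
Therefore $Q\leq CQ^{1-\frac1p}\langle f\varphi_t\rangle^{\frac1p}$, that is, $Q\leq C\langle f\varphi_t\rangle$. In particular, $P_tf(x)\leq Ct^{-n/2}\langle f\varphi_t\rangle$ for every $x$ and every $0\leq f\in C_c(\Omega)$. This is \eqref{heat}. \qed

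\begin{thebibliography}{KiSSz}

\bibitem[BFGM]{BFGM} L.\,Beck, F.\,Flandoli, M.\,Gubinelli and M.\,Maurelli, Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness, \textit{Electron. J. Probab.} 24 (2019), no.\,136.

\bibitem[BK]{BK} S.E.\,Boutiah and D.\,Kinzebulatov, Upper bound on heat kernels of finite particle systems of Keller-Segel type, arXiv:2508.10892.

\bibitem[BKM]{BKM} S.E.\,Boutiah, D.\,Kinzebulatov and K.R.\,Madou, Uniform many-particle spectral gap inequality and heat kernel bounds for strong attractive interactions, arXiv:2609.17333.

\bibitem[FHM]{FHM} N.\,Fournier, M.\,Hauray and S.\,Mischler, Propagation of chaos for the 2D viscous vortex model, \textit{J. Eur. Math. Soc.} 16 (2014), 1423--1466.

\bibitem[HHLT]{HHLT} M.\,Hoffmann-Ostenhof, T.\,Hoffmann-Ostenhof, A.\,Laptev and J.\,Tidblom, Many-particle Hardy inequalities, \textit{J. Lond. Math. Soc.} 77 (2008).

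\bibitem[Ki]{Ki} D.\,Kinzebulatov, On particle systems and critical strengths of general singular interactions, arXiv preprint, February 2024.

\bibitem[KiM1]{KiM1} D.\,Kinzebulatov and K.R.\,Madou, Stochastic equations with time-dependent singular drift, arXiv:2105.07312.

\bibitem[KiM2]{KiM2} D.\,Kinzebulatov and K.R.\,Madou, Strong solutions of SDEs with singular (form-bounded) drift via R\"ockner-Zhao approach, arXiv:2306.04825.

\bibitem[KiS1]{KiS1} D.\,Kinzebulatov and Yu.A.\,Sem\"enov, Heat kernel bounds for parabolic equations with singular (form-bounded) vector fields, arXiv:2103.11482.

\bibitem[KiS2]{KiS2} D.\,Kinzebulatov and Yu.A.\,Sem\"enov, Sharp solvability for singular SDEs, arXiv:2110.11232.

\bibitem[KiS3]{KiS3} D.\,Kinzebulatov and Yu.A.\,Sem\"enov, Feller generators with singular drifts in the critical range, arXiv:2405.12332.

\bibitem[KiSS]{KiSS} D.\,Kinzebulatov, Yu.A.\,Sem\"enov and R.\,Song, Stochastic transport equation with singular drift, \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024).

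\bibitem[KiSSz]{KiSSz} D.\,Kinzebulatov, Yu.A.\,Sem\"enov and K.\,Szczypkowski, Heat kernel of fractional Laplacian with Hardy drift via desingularizing weights, \textit{J. Lond. Math. Soc.} 104 (2021).

\bibitem[KiV]{KiV} D.\,Kinzebulatov and R.\,Vafadar, SDEs with critical general distributional drifts: sharp solvability and blow-ups, arXiv:2506.09244.

\bibitem[KS]{KS} V.F.\,Kovalenko and Yu.A.\,Sem\"enov, $C_0$-semigroups in $L^p(\mathbb R^d)$ and $C_\infty(\mathbb R^d)$ spaces generated by the differential expression $\Delta+b\cdot\nabla$, \textit{Theory Probab. Appl.} 35 (1990).

\bibitem[Kr]{Kr} N.V.\,Krylov, Stochastic It\^o equations and parabolic second-order equations with singular drift, arXiv:2605.03236.

\bibitem[LZ]{LZ} D.\,Luo and G.\,Zhao, Strong solvability and its failure for critical SDEs, arXiv:2610.41128.

\bibitem[N]{N} J.\,Nash, Continuity of solutions of parabolic and elliptic equations, \textit{Amer. J. Math.} 80 (1958), 931--954.

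\bibitem[RZ]{RZ} M.\,R\"ockner and G.\,Zhao, SDEs with critical time dependent drifts: strong solutions, \textit{Probab. Theory Related Fields} (2025).

\bibitem[S]{S} Yu.A.\,Sem\"enov, Regularity theorems for parabolic equations, \textit{J. Funct. Anal.} 231 (2006), 375--417.

\end{thebibliography}

\end{document}
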